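\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\PP}{\operatorname{\it PP}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bM}{{\bf M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cC}{{\mathcal C}}

\title[Nonnegativity for polymatroids]{Nonnegativity of the Symmetric Functions associated to Polymatroids}
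\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Derksen associated symmetric functions $\cP[\bX]$ and $\cH[\bX]$ to a polymatroid $\bX$. He determined the signs of three families of Schur coefficients when $\bX$ is realizable in characteristic $0$, and conjectured that realizability is not needed. We prove this conjecture, with an index shift in its third part corrected. We express every coefficient as the degree of a Schur class on a permutohedral variety, and then apply a recent theorem of Larson and Stapledon. We also show that the coefficients of the Hilbert series and of the resolution are monotone under quotients. Finally, we determine exactly which coefficients of the Hilbert series are nonzero. This extends Gamas' theorem to all polymatroids.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Product ideals}
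Let $Z$ be an $n$-dimensional vector space over a field of characteristic $0$, spanned by subspaces $Z_x$, where $x$ runs over a set $X$ of cardinality $d$. The function
$$
\rk(A)=\dim\textstyle\sum_{x\in A}Z_x,\qquad A\subseteq X,
$$
defines a polymatroid $\bX=(X,\rk)$. For a second vector space $W$, each $W\otimes Z_x$ generates an ideal of the symmetric algebra $S(W\otimes Z)$. Let $J(W)$ be the product of these $d$ ideals.

Derksen \cite{Derksen} showed that $\bX$ determines the $\GL(W)$-equivariant Hilbert series and Betti numbers of $J(W)$. For this purpose he introduced symmetric functions $\cP[\bX]$ and $\cH[\bX](q,t)$, which make sense for every polymatroid. With $\sigma=1+s_1+s_2+\cdots$ and $\cK[\bX]=\cH[\bX](\sigma^{-1},-1)$, define integers $a_\lambda,b_\lambda,c_\lambda$ by
\begin{equation}\label{eq:abc}
\begin{gathered}
\sigma^{n}\cK[\bX]=\sum_\lambda a_\lambda s_\lambda,\qquad
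\cP[\bX]=\sum_\lambda(-1)^{|\lambda|}b_\lambda s_\lambda,\\
\cK[\bX]=\sum_\lambda(-1)^{|\lambda|-d}c_\lambda s_\lambda .
\end{gathered}
\end{equation}
For a subspace arrangement these are the multiplicities of $S_\lambda(W)$ in $J(W)$, in the homology of a complex built from the partial products, and in the minimal free resolution of $J(W)$, respectively (see \cite[\S5.2]{Derksen}). In particular they are nonnegative \cite[Corollary 5.6]{Derksen}.

\subsection{Nonnegativity}
For a general polymatroid there is no ideal $J(W)$, but Derksen conjectured that the signs persist \cite[Conjecture 5.7]{Derksen}. We prove this in Theorem~\ref{theo:main}: for {\em every} polymatroid and every partition,
$$
a_\lambda\geq0,\qquad b_\lambda\geq 0,\qquad c_\lambda\geq0 .
$$
The proof rests on formulas for these numbers as intersection numbers. For example, we will show that
$$
b_\lambda=\int_X s_\lambda(\bX)\,\alpha^{d-1-|\lambda|},
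$$
where $s_\lambda(\bX)$ is a tautological Schur class and $\alpha$ is a nef divisor on the permutohedral variety of $X$. Each $a_\lambda$ and each $c_\lambda$ is the degree of the class $s_\lambda(\bY)$ for an explicit polymatroid $\bY$ with $|\lambda|+1$ elements.

\subsection{Schur classes of matroids}
If $\bX$ is a connected matroid and $|\lambda|=d-1$, then the formula above identifies $b_\lambda$ with a coefficient of the class of $\bX$ in the Chow ring of the Grassmannian. This class was studied by Speyer \cite{Speyer} and Fink and Speyer \cite{FS}. The nonnegativity of its coefficients was conjectured by Berget and Fink \cite[Conjecture 9.13]{BF}, and was recently proved by Larson and Stapledon \cite{LS}, using Hodge theory of Larson and Partida. Li \cite{Li} extended their theorem to flag matroids.

The theorem of Larson and Stapledon is the one deep result that we use, and we do not reprove it. Our formula shows that it is a special case of Derksen's conjecture. We show conversely that it implies the whole conjecture, although $a_\lambda$ and $c_\lambda$ are $K$-theoretic quantities and occur in arbitrarily high degree. We are not aware that the two conjectures have been connected before.

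We work with the tautological classes and the localization method of Berget, Eur, Spink and Tseng \cite{BEST}. The idea of turning Euler characteristics into intersection numbers also appears there and in \cite{EHL}. Identities for Chow classes under series and parallel extensions, related to those in Section~\ref{sec:proof}, are given in \cite{HSVV}. For $\dim W=1$, Conca and Tsakiris \cite{CT} described the resolution of $J(W)$ combinatorially.

\subsection{Polarized Schur functors}
In the realizable case, $a_\lambda$ is the dimension of the polarized Schur functor $S_\lambda(Z_1,\dots,Z_d,Z,\dots,Z)$ of \cite[\S6]{Derksen}. We show that two features of these dimensions hold for all polymatroids.

First, $a_\lambda$ and $c_\lambda$ can only decrease when $\bX$ is replaced by a quotient. They also satisfy sharp upper and lower bounds in terms of minors (Theorem~\ref{theo:mono}). Second, we decide when the inequality $a_\lambda\geq 0$ is strict. We have $a_\lambda>0$ if and only if $\lambda$ has at most $n$ parts and
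$$
|A|\leq\lambda_1+\cdots+\lambda_{\rk(A)}\qquad\mbox{for all }A\subseteq X
$$
(Theorem~\ref{theo:gamas}). For vector configurations in characteristic $0$ and $|\lambda|=d$, this is a form of Gamas' theorem on the vanishing of symmetrized tensors \cite{Gamas}.

\section{Symmetric functions associated to polymatroids}
\subsection{Discrete polymatroids}
A {\em polymatroid} $\bX=(X,\rk)$ consists of a finite set $X$ and an integer-valued function on its subsets with $\rk(\emptyset)=0$, such that the {\em gains} $\rk(A\cup x)-\rk(A)$ are nonnegative and weakly decrease as $A$ grows. This is equivalent to $\rk$ being nondecreasing and submodular. The {\em rank} of $\bX$ is $\rk(X)$, and $\bX$ is a {\em matroid} if all gains are $0$ or $1$. We say that $A$ {\em spans} $x$ if $\rk(A\cup x)=\rk(A)$.

We write $\bX|_A$ for the restriction to $A$, and $\bX\setminus A$ for the restriction to $X\setminus A$. The contraction $\bX/A$ has rank function $B\mapsto\rk(A\cup B)-\rk(A)$ on $X\setminus A$. A polymatroid $(X,\rk')$ is a {\em quotient} of $\bX$ if $\rk-\rk'$ is nondecreasing. Finally, $\bX^+$ denotes the extension of $\bX$ by one new element $0$ with
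$$
\rk(A\cup 0)=\rk(X)\qquad\mbox{for all }A\subseteq X .
$$

\subsection{The invariants $\cP[\bX]$ and $\cK[\bX]$}
We allow infinite linear combinations of Schur functions $s_\lambda$, and call one {\em Schur positive} if all its coefficients are nonnegative. By the Littlewood--Richardson rule, products of Schur positive series are Schur positive. The number of parts of $\lambda$ is $\ell(\lambda)$. For symmetric functions we refer to \cite{McD}.

The following is equivalent to \cite[Definitions 2.3 and 2.4]{Derksen}, specialized at $q=\sigma^{-1}$ and $t=-1$.
\begin{definition}\label{def:P}
Set $\cP[\emptyset]=\cK[\emptyset]=1$. If $|X|=d\geq1$, then $\cP[\bX]$ is the unique symmetric function of degree $<d$ for which
\begin{equation}\label{eq:K}
\cK[\bX]=\sum_{A\subseteq X}(-1)^{|A|}\sigma^{-\rk(A)}\cP[\bX|_A]
\end{equation}
has no terms of degree $<d$.
\end{definition}
We define $a_\lambda(\bX),b_\lambda(\bX),c_\lambda(\bX)$ by (\ref{eq:abc}), with $n=\rk(X)$.

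\begin{theorem}\label{theo:main}
Let $\bX$ be any polymatroid of rank $n$ with $d\geq 1$ elements. For every partition $\lambda$ we have
\begin{enumerate}
\item $a_\lambda(\bX)\geq0$, and $a_\lambda(\bX)=0$ unless $|\lambda|\geq d$;
\item $b_\lambda(\bX)\geq0$, and $b_\lambda(\bX)=0$ unless $|\lambda|<d$;
\item $c_\lambda(\bX)\geq0$, and $c_\lambda(\bX)=0$ unless $d\leq|\lambda|<d+n\,\ell(\lambda)$.
\end{enumerate}
\end{theorem}
The proof is given in Section~\ref{sec:proof}.

\begin{remark}
Part (3) of \cite[Corollary 5.6]{Derksen} is printed with the sign $(-1)^{|\lambda|}$ and the bound $|\lambda|<n\,\ell(\lambda)$. Both fail for a single coloop, where $\cK=s_1-s_{1,1}+s_{1,1,1}-\cdots$. The homological degree of $s_\lambda$ is $|\lambda|-d$ by \cite[Proposition 5.4]{Derksen}, and with this shift the argument given there yields our (3) for realizable $\bX$.
\end{remark}

\begin{remark}
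The polymatroid axioms cannot be weakened. Definition~\ref{def:P} makes sense for any integer-valued function with $\rk(\emptyset)=0$. For $X=\{x\}$ it gives $a_{(1)}=\rk(x)$, and for $X=\{x,y\}$ it gives $b_{(1)}=\rk(x)+\rk(y)-\rk(X)$. So a function is a polymatroid as soon as all its minors satisfy (1) and (2).
\end{remark}

\section{Piecewise polynomial functions}
\subsection{Integration on the permutohedral variety}
Let $Y$ be a set with $N\geq1$ elements, and let $t_y$, $y\in Y$, be the coordinates on $\R^Y$. An ordering $w=(w_1,\dots,w_N)$ of $Y$ defines the chamber $t_{w_1}\geq\cdots\geq t_{w_N}$. Let $\PP(Y)$ be the graded ring of continuous functions $F$ on $\R^Y$ that agree with a polynomial $F_w$ on each chamber. Define
$$
\int_YF=\sum_w\frac{F_w}{D_w},\qquad D_w=\prod_{i=1}^{N-1}(t_{w_i}-t_{w_{i+1}}).
$$
This is a polynomial: the poles along $t_a=t_b$ are simple, and they cancel in pairs because $F$ is continuous. The map $\int_Y$ is linear over $\R[t_y:y\in Y]$ and lowers degrees by $N-1$. In particular, it vanishes in degree $<N-1$.

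The quotient of $\PP(Y)$ by the ideal generated by the $t_y$ is the real Chow ring of the permutohedral toric variety, and in degree $N-1$ the map $\int_Y$ is the degree map (see \cite{Brion,BEST}). For $\emptyset\neq A\subsetneq Y$, let $x_A\in\PP(Y)$ be given on the chamber of $w$ by
$$
x_A=\begin{cases}t_{w_k}-t_{w_{k+1}}&\mbox{if }A=\{w_1,\dots,w_k\}\mbox{ for some $k$};\\ 0&\mbox{otherwise.}\end{cases}
$$
The products $x_{A_1}\cdots x_{A_k}$ over chains $A_1\subsetneq\cdots\subsetneq A_k$ represent the torus orbit closures. We call a homogeneous $F\in\PP(Y)$ {\em nef} if
$$
\int_YF\,x_{A_1}\cdots x_{A_k}\geq0
$$
for every chain of length $k=N-1-\deg F$. We use two standard facts.
\begin{enumerate}
\item[(N1)] A convex function of degree $1$ in $\PP(Y)$ is nef.
\item[(N2)] A product of nef functions is nef.
\end{enumerate}
The first is the usual criterion for a toric divisor to be nef. The second follows from the fan displacement rule of Fulton and Sturmfels \cite{FuSt}. That rule expresses the degree of $FF'$ on an orbit closure as a nonnegative combination of products of degrees of $F$ and $F'$ on orbit closures.

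\subsection{Merging and cloning elements}
We write $u^+=\max\{u,0\}$. For distinct $a,b\in Y$, telescoping on each chamber gives
\begin{equation}\label{eq:plus}
(t_a-t_b)^+=\sum_{A\ni a,\ A\not\ni b}x_A .
\end{equation}

\begin{lemma}[merging]\label{lem:merge}
Let $Y'$ be obtained from $Y$ by identifying $a$ and $b$. Let $F'\in\PP(Y')$ be the restriction of $F\in\PP(Y)$ to the hyperplane $t_a=t_b$. Then
$$
\Big(\int_YF\cdot(t_a-t_b)^+\Big)\Big|_{t_a=t_b}=\int_{Y'}F' .
$$
\end{lemma}
\begin{proof}
The integral on the left is the sum of $(t_a-t_b)F_w/D_w$ over the orderings in which $a$ precedes $b$. Such a term vanishes at $t_a=t_b$ unless $b$ immediately follows $a$. The remaining terms restrict to the terms of $\int_{Y'}F'$.
\end{proof}

\begin{lemma}[insertion]\label{lem:insert}
Let $w$ be an ordering of $Y$, let $y\in Y$, and let $C$ be a set disjoint from $Y$. If $v$ runs over the orderings of $Y\cup C$ that extend $w$ and place all of $C$ after $y$, then
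$$
\sum_v\frac1{D_v}=\frac1{D_w}\prod_{c\in C}\frac1{t_y-t_c}.
$$
If all of $C$ is placed before $y$, the same holds with $t_c-t_y$ in place of $t_y-t_c$.
\end{lemma}
\begin{proof}
By inserting one element at a time, we may assume that $C=\{c\}$. Inserting $c$ between consecutive elements $p,q$ multiplies $1/D_w$ by
$$
\frac{t_p-t_q}{(t_p-t_c)(t_c-t_q)}=\frac1{t_p-t_c}-\frac1{t_q-t_c}.
$$
Inserting $c$ after the last element $p$ multiplies it by $1/(t_p-t_c)$. So the sum over all positions after $y$ telescopes to $1/(t_y-t_c)$. The second statement follows by reversing all orderings.
\end{proof}

Now replace $y\in Y$ by a set $C$ of $m+1$ new elements. For $F\in\PP(Y)$, the substitutions $t_y=\max_{c\in C}t_c$ and $t_y=\min_{c\in C}t_c$ give functions $F^{\max}$ and $F^{\min}$ in $\PP((Y\setminus y)\cup C)$.

\begin{lemma}[cloning]\label{lem:clone}
Write $\int_YF=\sum_kp_kt_y^k$, where the $p_k$ do not involve $t_y$. After setting $t_c=0$ for all $c\in C$, the integral of $F^{\max}$ equals $p_m$, and the integral of $F^{\min}$ equals $(-1)^mp_m$.
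\end{lemma}
\begin{proof}
Group the orderings according to the first element $c$ of $C$. By Lemma~\ref{lem:insert}, the integral of $F^{\max}$ is
$$
\sum_kp_k\sum_{c\in C}\frac{t_c^k}{\prod_{c'\in C\setminus c}(t_c-t_{c'})}=\sum_{k\geq m}p_k\,h_{k-m}(t_c:c\in C),
$$
where $h_j$ is the complete symmetric polynomial of degree $j$. For $F^{\min}$, group by the last element of $C$. This gives the same sum times $(-1)^m$.
\end{proof}

\subsection{The Schur classes of a polymatroid}
Let $\bY=(Y,\rk)$ be a polymatroid of rank $n$. Its {\em roots} are the functions
$$
\rho_k=\max_{\rk(A)\geq k}\ \min_{y\in A}t_y\in\PP(Y),\qquad k=1,\dots,n .
$$
On the chamber of $w$, the variable $t_{w_i}$ occurs among the roots with multiplicity $\rk(\{w_1,\dots,w_i\})-\rk(\{w_1,\dots,w_{i-1}\})$. Set $s_\lambda(\bY)=s_\lambda(\rho_1,\dots,\rho_n)$, which is zero if $\ell(\lambda)>n$.

With $\sigma(u)=1+s_1u+s_2u^2+\cdots$, Cauchy's formula gives
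$$
G_\bY:=\prod_{k=1}^n\sigma(\rho_k)=\sum_\lambda s_\lambda(\bY)\,s_\lambda .
$$
We integrate such series coefficient by coefficient, and define
$$
\cI[\bY]=\int_YG_\bY .
$$
The coefficient of $s_\lambda$ in $\cI[\bY]$ is a homogeneous polynomial of degree $|\lambda|-N+1$ in the $t_y$. So
$$
\cI[\bY]\big|_{t=0}=\sum_{|\lambda|=N-1}\beta_\lambda(\bY)s_\lambda,\qquad\mbox{where }\beta_\lambda(\bY)=\int_Ys_\lambda(\bY).
$$

Two rules follow directly from the description of the roots on chambers. First, for a chain $\emptyset=A_0\subsetneq A_1\subsetneq\cdots\subsetneq A_{k+1}=Y$ we have
\begin{equation}\label{eq:split}
\int_YG_\bY\,x_{A_1}\cdots x_{A_k}=\prod_{i=0}^k\cI\big[(\bY|_{A_{i+1}})/A_i\big].
\end{equation}
Second, the restriction of $G_\bY$ to $t_a=t_b$ is $G_{\bY'}$. Here $\bY'$ is the polymatroid obtained by {\em merging} $a$ and $b$: the rank of a subset of $Y'$ is the rank of its preimage in $Y$.

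For a matroid $\bM$, the roots on the chamber of $w$ are the variables indexed by the lexicographically first basis. They are therefore the Chern roots of the tautological class ${\mathcal S}_\bM^\vee$ of \cite{BEST}, and $\beta_\lambda(\bM)$ is the degree of $s_\lambda({\mathcal S}_\bM^\vee)$.

\begin{theorem}[Larson and Stapledon {\cite[Example 1.2, Proposition 1.9 and Corollary 1.10]{LS}}]\label{theo:LS}
If $\bM$ is a matroid with $N$ elements and $|\lambda|=N-1$, then $\beta_\lambda(\bM)\geq0$.
\end{theorem}

The extension to polymatroids is formal. Positivity results in this generality can also be obtained from \cite{Li}.

\begin{proposition}\label{prop:nef}
For every polymatroid $\bY$ and every partition $\lambda$, the function $s_\lambda(\bY)$ is nef. In particular, all $\beta_\lambda(\bY)$ are nonnegative.
\end{proposition}
\begin{proof}
Set $t=0$ in (\ref{eq:split}). This shows that all $s_\lambda(\bY)$ are nef, provided that the numbers $\beta_\mu$ are nonnegative for all minors of $\bY$. By Theorem~\ref{theo:LS}, the proposition holds for matroids. It also remains only to prove $\beta_\lambda(\bY)\geq0$ for all polymatroids.

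Choose disjoint sets $E_y\ni y$ of cardinality $\max\{1,\rk(y)\}$, and put $E_A=\bigcup_{y\in A}E_y$. The function
$$
\rk_\bM(S)=\min_{A\subseteq Y}\big(\rk(A)+|S\setminus E_A|\big)
$$
defines a matroid $\bM$ on $E_Y$ with $\rk_\bM(E_A)=\rk(A)$ (see \cite{Helgason}). Merging each $E_y$ into one element turns $\bM$ into $\bY$. So repeated use of Lemma~\ref{lem:merge} gives
$$
\beta_\lambda(\bY)=\int_{E_Y}s_\lambda(\bM)\prod_{y\in Y}\ \prod_{e\in E_y\setminus y}(t_e-t_y)^+ .
$$
The integrand is nef by (N1) and (N2), so the integral is nonnegative.
\end{proof}

\section{The invariants $\cP[\bX]$ and $\cK[\bX]$ as integrals}\label{sec:proof}
\subsection{The integral formulas}
For a polymatroid $\bY$ and an element $y\in Y$, define
$$
\cK_y[\bY]=\sigma^{-\rk(Y)}\,\cI[\bY]\big|_{t_y=1,\ t_z=0\ (z\neq y)} .
$$
On a ground set $A$, we write $\alpha=-\min_{x\in A}t_x$. This function is convex.

\begin{theorem}\label{theo:formula}
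For every polymatroid $\bX$ we have
\begin{equation}\label{eq:Kformula}
\cK[\bX]=\cK_0[\bX^+].
\end{equation}
If $|\lambda|<d=|X|$, then
\begin{equation}\label{eq:bformula}
b_\lambda(\bX)=\int_Xs_\lambda(\bX)\,\alpha^{d-1-|\lambda|}.
\end{equation}
\end{theorem}
\begin{proof}
Set $\widetilde\cP[\emptyset]=1$, and for $d\geq1$ set
$$
\widetilde\cP[\bX]=\sum_{|\lambda|<d}(-1)^{|\lambda|}\Big(\int_Xs_\lambda(\bX)\,\alpha^{d-1-|\lambda|}\Big)s_\lambda .
$$
Let $n=\rk(X)$. Group the orderings of $X\cup0$ according to the set $A$ of elements preceding $0$ and the ordering $u$ of $A$. On the corresponding chambers, $G_{\bX^+}$ equals $(G_{\bX|_A})_u\,\sigma(t_0)^{n-\rk(A)}$. Summing over the orderings of $X\setminus A$ with Lemma~\ref{lem:insert}, we get
\begin{equation}\label{eq:stell}
\cI[\bX^+]=\sum_{A\subseteq X}\frac{\sigma(t_0)^{n-\rk(A)}}{\prod_{x\in X\setminus A}(t_0-t_x)}\,T_A ,
\end{equation}
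where $T_\emptyset=1$ and, for $A\neq\emptyset$,
$$
T_A=\sum_u\frac{(G_{\bX|_A})_u}{D_u\cdot(t_{u_{|A|}}-t_0)}.
$$

Put $t_0=1$ and $t_x=\varepsilon\xi_x$ for $x\in X$, where the $\xi_x$ are distinct real numbers. Since $\alpha_u=-t_{u_{|A|}}$, for small $\varepsilon\neq 0$ a geometric series shows that the coefficient of $s_\lambda$ in $T_A$ is
$$
-\sum_{j\geq0}(-1)^j\int_As_\lambda(\bX|_A)\,\alpha^j .
$$
The $j$-th term is a constant times $\varepsilon^{|\lambda|+j-|A|+1}$, and it vanishes if this exponent is negative. As $\varepsilon\to0$, only the term with $j=|A|-1-|\lambda|$ survives. Hence $T_A$ tends to $(-1)^{|A|}\widetilde\cP[\bX|_A]$, and (\ref{eq:stell}) becomes
$$
\cK_0[\bX^+]=\sum_{A\subseteq X}(-1)^{|A|}\sigma^{-\rk(A)}\widetilde\cP[\bX|_A].
$$

The left-hand side has no terms of degree $<d$, because $\bX^+$ has $d+1$ elements. Also, $\widetilde\cP[\bX]$ has degree $<d$ if $d\geq1$. So $\widetilde\cP$ satisfies the recursion of Definition~\ref{def:P}, and $\widetilde\cP=\cP$. Both formulas follow.
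\end{proof}

\subsection{The proof of Theorem~\ref{theo:main}}
It is convenient to treat the two sign conditions on $\cK[\bX]$ together.
\begin{definition}
Let $\cC(d,n)$ be the set of series $f=\sum_{|\lambda|\geq d}f_\lambda s_\lambda$ such that $\sigma^nf$ is Schur positive and $(-1)^{|\lambda|-d}f_\lambda\geq0$ for all $\lambda$.
\end{definition}
This set is closed under addition, and the Littlewood--Richardson rule gives
\begin{equation}\label{eq:cone}
\cC(d,n)\cdot\cC(d',n')\subseteq\cC(d+d',n+n').
\end{equation}

\begin{proposition}\label{prop:pointed}
If $\bY$ is a polymatroid of rank $n$ with $N$ elements and $y\in Y$, then $\cK_y[\bY]\in\cC(N-1,n)$.
\end{proposition}
\begin{proof}
There are no terms of degree $<N-1$. Fix $\lambda$ with $m=|\lambda|-N+1\geq0$, and replace $y$ by a set $C$ of $m+1$ elements. We define two polymatroids on $(Y\setminus y)\cup C$. Below, $A\subseteq Y\setminus y$ and $D\subseteq C$.

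Let $\bY^{\max}$ have the rank function
$$
A\cup D\mapsto\begin{cases}\rk(A)&\mbox{if }D=\emptyset;\\ \rk(A\cup y)&\mbox{otherwise.}\end{cases}
$$
So the elements of $C$ are parallel copies of $y$, and $G_{\bY^{\max}}=(G_\bY)^{\max}$. By homogeneity, the coefficient of $s_\lambda$ in $\sigma^n\cK_y[\bY]$ is the coefficient of $t_y^ms_\lambda$ in $\cI[\bY]$. By Lemma~\ref{lem:clone}, this is $\beta_\lambda(\bY^{\max})$.

Let $\bY^{\min}$ have the rank function
$$
A\cup D\mapsto\begin{cases}\rk(A)+n|D|&\mbox{if }D\neq C;\\ \rk(A\cup y)+nm&\mbox{if }D=C.\end{cases}
$$
The gain of an element $c\in C\setminus D$ is $n$ if $D\cup c\neq C$, and it is $\rk(A\cup y)-\rk(A)\leq n$ if $D\cup c=C$. The gain of an element of $Y\setminus y$ is its gain in $\bY$ at $A$ if $D\neq C$, and at $A\cup y$ if $D=C$. All these gains are nonnegative and weakly decrease as $A\cup D$ grows, so $\bY^{\min}$ is a polymatroid.

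In any ordering, the last element of $C$ plays the role of $y$, and every other element of $C$ has gain $n$. Therefore
$$
G_{\bY^{\min}}=\big(\sigma(t_y)^{-n}G_\bY\big)^{\min}\cdot\prod_{c\in C}\sigma(t_c)^n .
$$
The product over $C$ can be taken out of the integral, and it equals $1$ at $t=0$. By Lemma~\ref{lem:clone}, the coefficient of $s_\lambda$ in $\cK_y[\bY]$ is $(-1)^m\beta_\lambda(\bY^{\min})$.

Both $\beta_\lambda(\bY^{\max})$ and $\beta_\lambda(\bY^{\min})$ are nonnegative by Proposition~\ref{prop:nef}.
\end{proof}

Take $\bY=\bX^+$ and $y=0$, and use (\ref{eq:Kformula}). With $|C|=|\lambda|-d+1$ we obtain
\begin{equation}\label{eq:ac}
a_\lambda(\bX)=\beta_\lambda\big((\bX^+)^{\max}\big),\qquad c_\lambda(\bX)=\beta_\lambda\big((\bX^+)^{\min}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By (\ref{eq:Kformula}) and Proposition~\ref{prop:pointed} we have $\cK[\bX]\in\cC(d,n)$. This gives (1), and all of (3) except the upper bound on $|\lambda|$. The integrand in (\ref{eq:bformula}) is nef by Proposition~\ref{prop:nef}, (N1) and (N2). This gives (2).

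For the upper bound, specialize to $\ell=\ell(\lambda)$ variables $z_1,\dots,z_\ell$. Then $\sigma^{-1}=\prod_i(1-z_i)$, so (\ref{eq:K}) becomes a polynomial of degree at most $n\ell+d-1$. The Schur polynomials with at most $\ell$ parts remain linearly independent. Hence $c_\lambda\neq0$ implies $|\lambda|\leq n\ell+d-1$.
\end{proof}

\subsection{Examples}
\begin{example}
Let $\bX$ be a coloop and let $|\lambda|=m+1$. Then $(\bX^+)^{\max}$ and $(\bX^+)^{\min}$ are the uniform matroids of ranks $1$ and $m+1$ on $m+2$ elements. At $t=0$, their series $\cI$ are $s_{m+1}$ and $s_{1^{m+1}}$. So (\ref{eq:ac}) gives the Hilbert series $s_1+s_2+\cdots$ of the maximal ideal of $S(W)$, and its Koszul resolution.
\end{example}

\begin{example}
Let $\bX$ be the matroid of a $d$-gon. Its roots are all the variables except the smallest one, which is $-\alpha$. Modulo the $t_x$ we get
$$
G_\bX=\sigma(-\alpha)^{-1}=\sum_ks_{1^k}\alpha^k .
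$$
Since $\int_X\alpha^{d-1}=1$, formula (\ref{eq:bformula}) gives $\cP[\bX]=\sum_{k<d}(-1)^ks_{1^k}$. This agrees with \cite[Example 3.2]{Derksen}.
\end{example}

\section{Quotients and minors}
\subsection{A recursion for $\cK[\bX]$}
Every extension of $\bX$ by one element that preserves the rank splits $\cK[\bX]$ into pieces with the same sign properties.

\begin{proposition}\label{prop:rec}
Let $\bX$ be a polymatroid of rank $n$ with $d$ elements. Let $\bY$ be a polymatroid of rank $n$ on $X\cup*$ with $\bY|_X=\bX$. Then
\begin{equation}\label{eq:rec}
\cK[\bX]=\sum_{A\subseteq X}\cK_*[\bY|_{A\cup*}]\cdot\cK[\bY/(A\cup*)],
\end{equation}
and every summand lies in $\cC(d,n)$.
\end{proposition}
\begin{proof}
Merging $*$ and $0$ in $\bY^+$ gives $\bX^+$. We also have $\bY^+/(A\cup*)=(\bY/(A\cup*))^+$. So Lemma~\ref{lem:merge}, (\ref{eq:plus}) and (\ref{eq:split}) give
$$
\cI[\bX^+]=\sum_{A\subseteq X}\cI[\bY|_{A\cup*}]\cdot\cI\big[(\bY/(A\cup*))^+\big]
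$$
on the hyperplane $t_*=t_0$. Set $t_*=t_0=1$ and $t_x=0$ for $x\in X$, divide by $\sigma^n$, and apply (\ref{eq:Kformula}). This proves (\ref{eq:rec}).

Put $r=\rk(A\cup*)$. By Proposition~\ref{prop:pointed}, the two factors of the summand lie in $\cC(|A|,r)$ and $\cC(d-|A|,n-r)$. Now use (\ref{eq:cone}).
\end{proof}

\subsection{Monotonicity}
\begin{theorem}\label{theo:mono}
Let $\bX$ be a polymatroid of rank $n$ with $d$ elements.
\begin{enumerate}
\item If $\bX'$ is a quotient of $\bX$, then $\cK[\bX]-\cK[\bX']\in\cC(d,n)$. In particular,
$$
a_\lambda(\bX')\leq a_\lambda(\bX)\quad\mbox{and}\quad c_\lambda(\bX')\leq c_\lambda(\bX)\qquad\mbox{for all }\lambda.
$$
\item For every $A\subseteq X$ we have
\begin{align*}
\cK[\bX]-\cK[\bX|_A]\,\cK[\bX/A]&\in\cC(d,n),\\
\cK[\bX|_A]\,\cK[\bX\setminus A]-\cK[\bX]&\in\cC\big(d,\rk(A)+\rk(X\setminus A)\big).
\end{align*}
\end{enumerate}
\end{theorem}
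Both differences in (2) vanish when $\bX=\bX|_A\oplus(\bX\setminus A)$, because $\cK$ is multiplicative on direct sums \cite[Proposition 2.6]{Derksen}.

\begin{proof}
(1) Let $\rk'$ be the rank function of $\bX'$ and put $\delta=n-\rk'(X)$. Extend $\bX$ by
$$
\rk(B\cup*)=\rk'(B)+\delta .
$$
Since $\rk-\rk'$ is nondecreasing, the gain $\delta-(\rk-\rk')(B)$ of $*$ is nonnegative and weakly decreasing. For the same reason, the gains of $\rk'$ are at most those of $\rk$. So we obtain a polymatroid $\bY$ of rank $n$ with $\bY/*=\bX'$.

We have $\cK_*[\bY|_*]=\sigma^{-\delta}\sigma^\delta=1$. Hence the summand of (\ref{eq:rec}) indexed by $\emptyset$ is $\cK[\bX']$, and the other summands add up to an element of $\cC(d,n)$. This gives the inequality for $c_\lambda$. For $a_\lambda$, note in addition that
$$
\sigma^n\cK[\bX']-\sigma^{n-\delta}\cK[\bX']=(\sigma^\delta-1)\cdot\sigma^{n-\delta}\cK[\bX']
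$$
is Schur positive.

(2) Extend $\bX$ by $\rk(B\cup*)=\rk(B\cup A)$. Then $\bY|_{A\cup*}=(\bX|_A)^+$ and $\bY/(A\cup*)=\bX/A$. So the summand of (\ref{eq:rec}) indexed by $A$ is $\cK[\bX|_A]\,\cK[\bX/A]$. This proves the first statement.

By submodularity, the function $B\mapsto\rk(B\cap A)+\rk(B\setminus A)-\rk(B)$ is nondecreasing. So $\bX$ is a quotient of $\bX|_A\oplus(\bX\setminus A)$, and the second statement follows from (1) and multiplicativity.
\end{proof}

\section{Nonvanishing of the polarized Schur functor}
\subsection{Gamas' theorem for polymatroids}
\begin{theorem}\label{theo:gamas}
Let $\bX$ be any polymatroid. Then $a_\lambda(\bX)>0$ if and only if $\ell(\lambda)\leq\rk(X)$ and
\begin{equation}\label{eq:hall}
|A|\leq\lambda_1+\cdots+\lambda_{\rk(A)}\qquad\mbox{for all }A\subseteq X .
\end{equation}
\end{theorem}
The proof is in the next subsection. For actual vectors, one can produce a nonzero symmetrized tensor by multiplying one wedge product for each column of $\lambda$. The following inequality replaces this multiplication. Call $I\subseteq X$ {\em independent} if $|B|\leq\rk(B)$ for all $B\subseteq I$.

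\begin{lemma}\label{lem:column}
Suppose that $|\lambda|=|X|$ and $\ell(\lambda)=\rk(X)=n$. Let $\mu$ be $\lambda$ with its first column removed, and let $I\subseteq X$ be an independent set with $n$ elements. Then
$$
a_\lambda(\bX)\geq a_\mu(\bX\setminus I).
$$
\end{lemma}
\begin{proof}
Write $I=\{e_1,\dots,e_n\}$ and $Y=X\cup0$. We construct polymatroids $\bY_j=(Y,\rk_j)$ for $0\leq j\leq n$, starting with $\bY_0=\bX^+$, such that
\begin{equation}\label{eq:Yj}
\rk_j(0)=\rk_j(Y)=n-j,\qquad\{e_{j+1},\dots,e_n\}\mbox{ is independent in }\bY_j .
\end{equation}
Given $\bY_{j-1}$, define
$$
\rk_j(A)=\min\{\rk_{j-1}(A),\ \rk_{j-1}(A\cup e_j)-1\}.
$$
So the rank of $A$ drops by $1$ if $A$ spans $e_j$, and is unchanged otherwise. The empty set does not span $e_j$, by (\ref{eq:Yj}) for $j-1$, so $\rk_j(\emptyset)=0$. The function $\rk_j$ is nondecreasing, being a minimum of nondecreasing functions. Submodularity could only fail for sets $A,B$ that span $e_j$ while $A\cap B$ does not. In that case
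\begin{align*}
\rk_{j-1}(A)+\rk_{j-1}(B)&\geq\rk_{j-1}(A\cup B)+\rk_{j-1}((A\cap B)\cup e_j)\\
&\geq\rk_{j-1}(A\cup B)+\rk_{j-1}(A\cap B)+1,
\end{align*}
so it does not fail. Property (\ref{eq:Yj}) follows at once from the same property for $j-1$.

Let $\pi_j=s_{1^{n-j}}(\bY_j)$ be the product of the roots of $\bY_j$. It is nef, and $\pi_n=1$. The roots of $\bY_{j-1}$ are those of $\bY_j$ together with one further function $\tau_j$. On the chamber of $w$ we have $\tau_j=t_{w_p}$, where $p$ is minimal such that $\{w_1,\dots,w_p\}$ spans $e_j$ in $\bY_{j-1}$. Every set containing $e_j$ or $0$ spans $e_j$. So with $g_j=\max\{t_{e_j},t_0\}$, telescoping gives
$$
\tau_j=g_j+\sum_Ax_A ,
$$
where $A$ runs over the subsets of $Y\setminus\{e_j,0\}$ that span $e_j$ in $\bY_{j-1}$.

The function $s_\mu(\bY_0)\,g_1\cdots g_{j-1}\pi_j$ is nef of degree $|Y|-2$, by Proposition~\ref{prop:nef}, (N1) and (N2). Since $\pi_{j-1}=\tau_j\pi_j$, it follows that
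$$
\int_Ys_\mu(\bY_0)\,g_1\cdots g_{j-1}\pi_{j-1}\geq\int_Ys_\mu(\bY_0)\,g_1\cdots g_j\pi_j .
$$
In $n$ variables we have $s_\lambda=s_\mu s_{1^n}$. So by (\ref{eq:ac}), these inequalities combine to
$$
a_\lambda(\bX)=\int_Ys_\mu(\bY_0)\,\pi_0\geq\int_Ys_\mu(\bY_0)\,g_1\cdots g_n .
$$

The last integrand has degree $|Y|-1$, so we may replace each $g_j$ by $g_j-t_0=(t_{e_j}-t_0)^+$. By Lemma~\ref{lem:merge} the integral equals $\beta_\mu(\bY')$, where $\bY'$ is obtained from $\bX^+$ by merging $I$ into $0$. Finally,
$$
G_{\bY'}=\sigma(t_0)^{n-\rk(X\setminus I)}\,G_{(\bX\setminus I)^+}.
$$
Integrating and setting $t=0$ gives $\beta_\mu(\bY')=\beta_\mu((\bX\setminus I)^+)=a_\mu(\bX\setminus I)$.
\end{proof}

\subsection{The proof of Theorem~\ref{theo:gamas}}
Put $d=|X|$ and $n=\rk(X)$. Let $\lambda'$ be the conjugate partition, and define
$$
\Lambda(s)=\lambda_1+\cdots+\lambda_s=\sum_j\min\{\lambda'_j,s\}.
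$$

We first reduce to the case $|\lambda|=d$. If $|\lambda|<d$, then $a_\lambda=0$, and (\ref{eq:hall}) fails for $A=X$. If $|\lambda|>d$, form $\widehat\bX$ by adding $|\lambda|-d$ new elements to $\bX$, where every set containing a new element has rank $n$. Then $\widehat\bX^+=(\bX^+)^{\max}$, so $a_\lambda(\widehat\bX)=a_\lambda(\bX)$ by (\ref{eq:ac}). Condition (\ref{eq:hall}) for $\widehat\bX$ is equivalent to (\ref{eq:hall}) for $\bX$ together with $|\lambda|\leq\Lambda(n)$, that is, with $\ell(\lambda)\leq n$. So we may assume that $|\lambda|=d$. The condition $\ell(\lambda)\leq n$ is then the case $A=X$ of (\ref{eq:hall}).

Suppose that $a_\lambda(\bX)>0$ and let $A\subseteq X$. The part of $\cK[\bX]$ of degree $d$ is $\sum_{|\nu|=d}a_\nu(\bX) s_\nu$, and similarly for $\bX|_A$ and $\bX\setminus A$. By the second statement of Theorem~\ref{theo:mono}(2), $s_\lambda$ occurs in a product $s_\mu s_\nu$ with $|\mu|=|A|$ and $a_\mu(\bX|_A)>0$. Then $\mu\subseteq\lambda$. Moreover $\ell(\mu)\leq\rk(A)$, because $(\bX|_A)^+$ has only $\rk(A)$ roots. Hence $|A|=|\mu|\leq\Lambda(\rk(A))$.

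Conversely, suppose that (\ref{eq:hall}) holds. We use induction on $d$, the case $d=0$ being clear. The truncation $\min\{\rk,\ell(\lambda)\}$ is a quotient of $\bX$ that still satisfies (\ref{eq:hall}). By Theorem~\ref{theo:mono}(1), we may therefore assume that $n=\ell(\lambda)$.

The independent sets of $\bX$ are those of a matroid with rank function
$$
r(A)=\min_{B\subseteq A}\big(\rk(B)+|A\setminus B|\big)
$$
(see \cite[\S11.1]{Oxley}). The function $\Lambda$ increases strictly until it reaches $d$. So for $B\subseteq A$ we have
$$
\Lambda\big(\rk(B)+|A\setminus B|\big)\geq\min\{\Lambda(\rk(B))+|A\setminus B|,\ d\}\geq|A| .
$$
It follows that
$$
|A|\leq\Lambda(r(A))=\sum_j\min\{\lambda'_j,r(A)\}\qquad\mbox{for all }A\subseteq X .
$$

The matroid partition theorem \cite{EF} states the following. Given matroids on $X$ with rank functions $r_j$, there is a partition of $X$ into sets $I_j$, with $I_j$ independent in the $j$-th matroid, if and only if $|A|\leq\sum_jr_j(A)$ for all $A$. We apply it to $r_j=\min\{\lambda'_j,r\}$. This gives a partition of $X$ into independent sets $I_j$ with $|I_j|\leq\lambda'_j$. Equality holds for all $j$ because $|\lambda|=d$. In particular, $|I_1|=n$.

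Let $\mu$ be $\lambda$ with its first column removed. For $A\subseteq X\setminus I_1$ we have
$$
|A|=\sum_{j\geq2}|A\cap I_j|\leq\sum_{j\geq2}\min\{\lambda'_j,\rk(A)\}=\mu_1+\cdots+\mu_{\rk(A)}.
$$
By induction, $a_\mu(\bX\setminus I_1)>0$. Lemma~\ref{lem:column} now gives $a_\lambda(\bX)>0$.\qed

\section{Future directions}
We have interpreted $a_\lambda$, $b_\lambda$ and $c_\lambda$ as intersection numbers. This does not give a rule that counts them, so the request for tableaux and bases in \cite[Problem 6.5]{Derksen} is not answered here. We also have no analogue of Theorem~\ref{theo:gamas} for $b_\lambda$ or $c_\lambda$. One for $b_\lambda$ would have to be more complicated: by (\ref{eq:bformula}) and \cite{HSVV}, these numbers include the Schur coefficients of all ribbon Schur functions.

Theorem~\ref{theo:gamas} shows that the set of $\lambda$ with $a_\lambda>0$ grows with the rank function. Theorem~\ref{theo:mono}(1) proves the corresponding statement for the coefficients themselves, but only for quotients. We do not know whether it holds in general.

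\begin{problem}
Let $\bX=(X,\rk)$ and $\bX'=(X,\rk')$ be polymatroids with $\rk'(A)\leq\rk(A)$ for all $A\subseteq X$. Does $\cK[\bX]-\cK[\bX']$ always lie in $\cC(|X|,\rk(X))$?
\end{problem}

\end{document}
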